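\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Balanced triangulations of $\mathbb{R}P^d$ with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

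\begin{abstract}
We construct balanced PL triangulations of the real projective space $\R P^d$ on at most $\exp(1.75\sqrt d)$ vertices for all large $d$. The order $\sqrt d$ of the exponent is optimal. This solves the balanced case of a problem of Venturello and Zheng. It also improves the bound $2^{10\sqrt{d+1}}$ of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski for unrestricted triangulations.
\end{abstract}
\maketitle

\section{Introduction and main results}

The least number of vertices in a triangulation is a basic measure of the complexity of a manifold, and it is known for few infinite families. For the real projective space $\R P^d$ it equals $3,6,11,16,24$ for $d=1,\dots,5$. The last value was determined only recently \cite{GSY,Chang}. For general $d$, the bounds were for a long time very far apart. Arnoux and Marin \cite{AM} showed that more than $\binom{d+2}{2}$ vertices are needed when $d\ge3$, while K\"uhnel's triangulation \cite{Kuhnel} has $2^{d+1}-1$.

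Venturello and Zheng \cite{VZ} lowered the base of the exponential to the golden ratio. Adiprasito, Avvakumov and Karasev \cite{AAK} then found triangulations on $\exp((\frac12+o(1))\sqrt d\log d)$ vertices, and Frankl, Pach and P\'alv\"olgyi \cite{FPP} reduced this to $\exp(O(\sqrt{d\log d}))$. (All logarithms are natural.) The order of the exponent was settled by Frick, Hosseini, Myzelev, Narnapatti and Vasileuski.

\begin{theorem}[\cite{FHMNV}]\label{thm:known}
Every triangulation of $\R P^d$ has at least $\frac12\exp(\sqrt d/2)$ vertices. There is one with at most $2^{10\sqrt{d+1}}$ vertices.
\end{theorem}

A $d$-dimensional simplicial complex is \emph{balanced} if its graph has a proper coloring with $d+1$ colors. This is a strong restriction: in a balanced triangulation of a closed manifold, every face of codimension two lies in an even number of facets. The usual way to make a complex balanced is barycentric subdivision, which creates exponentially many vertices. Venturello and Zheng \cite[Problem 5.3]{VZ} asked for flag or balanced triangulations of $\R P^d$ on fewer than $(3^{d+1}-1)/2$ vertices, the number given by the barycentric subdivision of the cross-polytope. We know of no earlier subexponential bound in the balanced case.

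Following \cite{Walkup,VZ}, we work in the double cover, which is a centrally symmetric (cs) sphere. Put
\begin{gather*}
\lambda=-\log(1-2^{-1/3})=1.57842\ldots,\\
\mu=\int_0^1\log\max\{1,|1+e^{2\pi i\theta}|\}\,d\theta=0.32306\ldots,
\end{gather*}
and $c=\sqrt{6\lambda\mu}=1.7491\ldots$.

\begin{theorem}\label{thm:main}
There are cs PL $d$-spheres $S_d$ with
\[
f_0(S_d)\le\exp\big((c+o(1))\sqrt d\big)\qquad(d\to\infty),
\]
in which antipodal vertices have disjoint stars and receive the same color in a proper $(d+1)$-coloring. The antipodal quotient of $S_d$ is a balanced PL triangulation of $\R P^d$ on $f_0(S_d)/2$ vertices.
\end{theorem}

Together with the lower bound in Theorem~\ref{thm:known}, this gives the following.

\begin{corollary}
The minimum number of vertices in a balanced triangulation of $\R P^d$ is $\exp(\Theta(\sqrt d))$.
\end{corollary}

Even if the coloring is ignored, Theorem~\ref{thm:main} lowers the constant in the exponent of Theorem~\ref{thm:known} from $10\log2=6.93\ldots$ to less than $1.75$. We do not determine the optimal constant.

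The proof has two parts. In Section~\ref{sec:construction} we subdivide a join of boundaries of many small cs polytopes. The polytopes are arranged in rows, and a vertex of the subdivision essentially uses one row and one polytope from each earlier row. This pattern comes from \cite{AAK,FPP}. The new tool is a colored version of the pulling triangulation, Proposition~\ref{prop:pulling}. It was suggested by Scarf's triangulations \cite{Scarf} and by the antiprism triangulation \cite{ABJ}. In Section~\ref{sec:count} we choose the small polytopes to be Hansen polytopes \cite{Hansen} of thin slabs in the poset $\Z^3$. The constant $\lambda$ comes from counting chains in a slab. The constant $\mu$, the classical entropy of lozenge tilings \cite{Kasteleyn}, comes from counting antichains.

\section{Definitions}

Let $V$ be a finite set. For $x\in\R^V$ and $W\subseteq V$ we put $x(W)=\sum_{v\in W}x_v$. The indicator vector of $W$ is $\one_W$, and $\beta(W)=\one_W/|W|$ if $W\ne\emptyset$. For a real number $s$ we write $s_+=\max\{s,0\}$.

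All simplicial complexes are finite. A complex $\Delta$ has vertex set $V(\Delta)$, and $f_0(\Delta)=|V(\Delta)|$. The closed star of a vertex $v$ is $\st_\Delta(v)$. We put
\[
C(\Delta)=\{x\in\R_{\ge0}^{V(\Delta)}:\supp x\in\Delta\},\qquad
|\Delta|=\{x\in C(\Delta):x(V(\Delta))=1\}.
\]
The order complex of a poset $Q$ is denoted by $\Delta(Q)$. A \emph{geometric triangulation} of a set $X\subseteq\R^n$ is a complex $\Delta$ with $V(\Delta)\subseteq X$ such that $x\mapsto\sum_vx_vv$ is a bijection $|\Delta|\to X$. A \emph{PL triangulation} of a closed manifold is a complex homeomorphic to it whose vertex links are PL spheres. For basic PL topology see \cite{RS}.

A map between finite unions of polyhedral cones is \emph{conical} if it is linear on each cone of some finite fan subdividing its domain. A conical bijection is a PL homeomorphism.

A polytope $P\subseteq\R^D$ is \emph{cs} if $P=-P$, and we always take it to be full-dimensional. It is the unit ball of a norm $\|\cdot\|_P$. Its polar is $P^\circ$, and $G^\diamond$ is the face of $P^\circ$ dual to a face $G$ of $P$.

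\begin{definition}\label{def:good}
A \emph{good $d$-sphere} is a complex $S$ with a simplicial involution $\sigma$ such that:
\begin{itemize}
\item[i.] there is a conical bijection $\Theta:C(S)\to\R^{d+1}$ with $\Theta\circ\sigma=-\Theta$;
\item[ii.] $\st_S(v)\cap\st_S(\sigma(v))=\{\emptyset\}$ for every vertex $v$;
\item[iii.] $S$ has a $\sigma$-invariant proper coloring with $d+1$ colors.
\end{itemize}
\end{definition}

The next lemma is Walkup's observation \cite[Proposition (8.1)]{Walkup}, with colors added.

\begin{lemma}\label{lem:quotient}
A good $d$-sphere $S$ is a cs PL $d$-sphere, and $S/\sigma$ is a balanced PL triangulation of $\R P^d$ on $f_0(S)/2$ vertices.
\end{lemma}
\begin{proof}
By i, the complex $S$ is PL homeomorphic to a link of the origin in $\R^{d+1}$, and $|S|/\sigma$ is homeomorphic to $\R P^d$. By ii, no face contains two antipodal vertices, and two faces with a common vertex and the same image in $S/\sigma$ are equal. Hence $|S/\sigma|=|S|/\sigma$, and the vertex links of $S/\sigma$ are isomorphic to those of $S$. The coloring descends by iii.
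\end{proof}

\begin{lemma}\label{lem:split}
Let $Q$ be a finite poset, let $y\in C(\Delta(Q))$, and let $\alpha_0,\alpha_1\ge0$ have sum $y(Q)$. There is exactly one decomposition $y=y^0+y^1$ into nonnegative vectors such that $y^\eps(Q)=\alpha_\eps$ for $\eps=0,1$, and $p\le q$ for all $p\in\supp y^0$ and $q\in\supp y^1$.
\end{lemma}
\begin{proof}
The support of $y$ is a chain. The conditions say that $y^0$ consists of the first $\alpha_0$ units of mass along this chain.
\end{proof}

\section{From a triangulation of the simplex to a triangulation of $\Sp^d$}\label{sec:construction}

A join of spheres projects to a simplex, with products of spheres as fibers. In Proposition~\ref{prop:lift} we lift a balanced triangulation of the simplex to a balanced triangulation of such a join. We apply this twice. The first application, with simplices in place of spheres, gives a suitable triangulation $R$ of the simplex. The second gives a good sphere.

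\subsection{A colored pulling triangulation}

Let $U$ and $V_j$, $j\in\mathcal J$, be finitely many disjoint, nonempty, finite, linearly ordered sets, and let $V=\bigcup_jV_j$. Given numbers $c_{rj}\ge0$ for $r\in U$ and $j\in\mathcal J$, consider the polytope
\[
M=\Big\{(t,x)\in\R^U_{\ge0}\times\R^V_{\ge0}:\ t(U)=1,\ \ x(V_j)=\sum_{r\in U}c_{rj}t_r\text{ for all }j\Big\}.
\]
Its faces are obtained by setting some coordinates equal to zero. Put $\mathcal J(r)=\{j:c_{rj}>0\}$.

\begin{definition}\label{def:marked}
A \emph{marked point over $r\in U$} is a point
\[
\Big(\one_{\{r\}},\ \sum_{j\in\mathcal J(r)}c_{rj}\,\beta(W_j)\Big)\in M,\qquad\emptyset\ne W_j\subseteq V_j,
\]
where at most one $W_j$ has more than one element. Its \emph{label} is $r$ if all $W_j$ are singletons, and $(j,|W_j|-1)$ if $|W_j|\ge2$.
\end{definition}

The restriction to one exceptional $W_j$ is the essential point. It makes the cost of the coloring a sum over the factors instead of a product.

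\begin{proposition}\label{prop:pulling}
Each face $F$ of $M$ has a geometric triangulation $T(F)$ whose vertices are marked points, such that:
\begin{itemize}
\item[i.] $T(F)$ restricts to $T(G)$ on every face $G$ of $F$;
\item[ii.] the vertices of each simplex have distinct labels;
\item[iii.] the construction of $T(F)$ uses only the numbers $c_{rj}$ and the orders induced on the coordinates that are not identically zero on $F$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $\dim F$, starting with $T(\emptyset)=\{\emptyset\}$. Let $F\ne\emptyset$, and discard the coordinates that vanish identically on $F$. Let $r$ be the first remaining element of $U$. For $j\in\mathcal J(r)$, let $v_j$ be the first remaining element of $V_j$, and let $V_j'$ be the set of the other remaining elements. To simplify the notation we rescale the coordinates in $V_j$ so that $c_{rj}=1$. Then $x(V_j)\ge t_r$ on $F$ for $j\in\mathcal J(r)$.

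Let $o$ be the marked point over $r$ with $W_j=\{v_j\}$ for all $j$. For $j\in\mathcal J(r)$ and $\emptyset\ne\tau\subseteq V'_j$, let $w_{j,\tau}$ be obtained from $o$ by changing $W_j$ to $\tau\cup\{v_j\}$. Call a nonempty set $\omega$ of the points $o,w_{j,\tau}$ \emph{admissible} if, for each $j$, the sets $\tau$ with $w_{j,\tau}\in\omega$ form a chain. Let $F_\omega$ be the face of $F$ given by
\[
t_r=0\ \text{ if }o\in\omega,\qquad
V_j\cap\supp x\subseteq\tau\ \text{ for every }w_{j,\tau}\in\omega.
\]
Note that $o\notin F_\omega$. Let $A$ be the union of the complexes $T(G)$ over all faces $G$ of $F$ with $o\notin G$. By induction, $A$ is a geometric triangulation of
\[
F^-=\{(t,x)\in F:\ t_r=0\text{ or }x_{v_j}=0\text{ for some }j\in\mathcal J(r)\}.
\]
Define
\[
T(F)=A\cup\{\omega\cup\gamma:\ \omega\text{ admissible},\ \gamma\in T(F_\omega)\}.
\]
This is a simplicial complex, because $\emptyset\ne\omega'\subseteq\omega$ implies $F_\omega\subseteq F_{\omega'}$.

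Fix $z=(t,x)\in F$ and consider representations
\begin{equation}\label{eq:rep}
z=\sum_{w\in\omega}a_ww+z',
\end{equation}
where $\omega$ is admissible, all $a_w>0$, and $z'$ lies in the cone over $F_\omega$. The cone over the empty face is $\{0\}$. The condition on $z'$ just says that $z'\ge0$ and that the prescribed coordinates vanish. We claim that there is no such representation if $z\in F^-$, and exactly one otherwise. Since $T(F_\omega)$ triangulates $F_\omega$, the claim implies that $T(F)$ is a geometric triangulation of $F$.

Suppose that \eqref{eq:rep} holds. Put $a_w=0$ for $w\notin\omega$, and set
\[
s=\sum_wa_w\in(0,t_r],\qquad \eta_j=\sum_\tau\frac{a_{w_{j,\tau}}}{|\tau|+1}\quad(j\in\mathcal J(r)).
\]
If $\eta_j>0$, the sets $\tau$ that occur form a chain, and in $V_j$ the vector $z'$ is supported on the smallest of them. Hence the contribution of $\sum_wa_ww$ to the coordinates in $V'_j$ is
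\begin{equation}\label{eq:layers}
\sum_\tau\frac{a_{w_{j,\tau}}}{|\tau|+1}\one_\tau=\big(\min\{x_u,\eta_j\}\big)_{u\in V'_j},
\end{equation}
and $\eta_j\le\max_{u\in V'_j}x_u$. Both statements also hold if $\eta_j=0$, with the empty maximum read as $0$. The function
\[
g_j(\eta)=\sum_{u\in V'_j}\min\{x_u,\eta\}
\]
is an increasing homeomorphism from $[0,\max_{u\in V_j'}x_u]$ to $[0,x(V'_j)]$. The total contribution of $\sum_wa_ww$ to $V_j$ is $s$, so the $v_j$-coordinate of $z'$ is $x_{v_j}-s+g_j(\eta_j)$. It is nonnegative, and it vanishes if $\eta_j>0$. Therefore
\begin{equation}\label{eq:eta}
g_j(\eta_j)=(s-x_{v_j})_+.
\end{equation}
Since $t_r\le x(V_j)$, this equation defines a continuous nondecreasing function $\eta_j(s)$ on $[0,t_r]$. By \eqref{eq:layers} we have $\sum_\tau a_{w_{j,\tau}}=g_j(\eta_j)+\eta_j$. Thus $a_o=\varphi(s)$, where
\[
\varphi(s)=s-\sum_{j\in\mathcal J(r)}\big((s-x_{v_j})_++\eta_j(s)\big).
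\]
The $r$-coordinate of $z'$ is $t_r-s$, and it vanishes if $a_o>0$. So
\begin{equation}\label{eq:s}
0<s\le t_r,\qquad\varphi(s)\ge0,\qquad\varphi(s)\,(t_r-s)=0.
\end{equation}

Conversely, let $s$ satisfy \eqref{eq:s}. Then \eqref{eq:eta} determines $\eta_j$. A nonnegative vector is in exactly one way a positive combination of the indicator vectors of a chain of nonempty sets, and the coefficients add up to its largest entry. Hence \eqref{eq:layers} determines the $a_{w_{j,\tau}}$. If $\eta_j>0$, the smallest set in the chain is $\{u\in V_j':x_u\ge\eta_j\}$. With $a_o=\varphi(s)$ the total weight is $s$, and the computations above show that \eqref{eq:rep} holds. So representations correspond bijectively to solutions of \eqref{eq:s}.

Let $s_0$ be the least of $t_r$ and the numbers $x_{v_j}$, $j\in\mathcal J(r)$. Then $\varphi(s)=s$ on $[0,s_0]$, and $\varphi$ is strictly decreasing on $[s_0,t_r]$. Thus \eqref{eq:s} has no solution if $s_0=0$, that is, if $z\in F^-$. It has exactly one solution if $s_0>0$. This proves the claim.

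For i, let $G$ be a face of $F$. The support of $o$ is contained in that of each $w_{j,\tau}$. So if $o\notin G$, then $G$ contains none of these points, and $T(F)$ restricts to $A|_G=T(G)$. If $o\in G$, then the construction for $G$ uses the same $r$ and $v_j$, and exactly those $w_{j,\tau}$ that lie in $G$. Moreover $G_\omega=G\cap F_\omega$ and $G^-=G\cap F^-$, so i follows by induction.

For ii, consider a simplex $\omega\cup\gamma$. The labels in $\gamma$ are distinct by induction. The point $o$ has label $r$ and $w_{j,\tau}$ has label $(j,|\tau|)$, so the labels in $\omega$ are distinct. If $o\in\omega$, no marked point of $F_\omega$ has label $r$. If $w_{j,\tau}\in\omega$, a marked point of $F_\omega$ with label $(j,k)$ has $k<|\tau|$. This proves ii, and iii is clear from the definition.
\end{proof}

\begin{example}
Let $U=\{r\}$, $\mathcal J=\{1,2\}$, $|V_1|=|V_2|=2$ and $c_{r1}=c_{r2}=1$. Then $M$ is a square, and the marked points are its corners and the midpoints of its sides. Let $w_1,w_2$ be the midpoints next to $o$. The edge $w_1w_2$ is joined to $o$ and to the opposite corner. Each $w_i$ is also joined to both halves of the side that avoids $o$ and is perpendicular to the side containing $w_i$. Each of the six triangles has one corner, one midpoint of a horizontal side and one midpoint of a vertical side.
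\end{example}

\subsection{Prisms}

Each factor of the join will carry two triangulations, connected by a prism.

\begin{definition}\label{def:prism}
Let $C$ be either $\R^D$ with a polyhedral norm, or $\R^D_{\ge0}$ with the $\ell_1$-norm. A \emph{prism over $C$} is a complex $\Pi$ on a vertex set $V^0\uplus V^1$ with a conical map $\theta:C(\Pi)\to C$ such that:
\begin{itemize}
\item[i.] each face of $\Pi$ has at most $D+1$ vertices, and at most $D$ in either of $V^0$, $V^1$;
\item[ii.] for all $\alpha_0,\alpha_1\ge0$, the map $\theta$ restricts to a bijection
\[
\{x\in C(\Pi):x(V^0)=\alpha_0,\ x(V^1)=\alpha_1\}\to\{z\in C:\|z\|=\alpha_0+\alpha_1\}.
\]
\end{itemize}
\end{definition}

We need two prisms. The first connects a simplex with its barycentric subdivision. For a nonempty finite set $E$, let $V^0=E$ and let $V^1$ be the set of nonempty subsets of $E$. The faces of $\Pi(E)$ are the sets $\tau\uplus\gamma$, where $\tau\subseteq E$ and $\gamma$ is a chain in $V^1$ all of whose members contain $\tau$. Put
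\begin{equation}\label{eq:theta}
\theta^0(x)=x|_{V^0},\qquad\theta^1(x)=\sum_{A\in V^1}x_A\,\beta(A),\qquad\theta=\theta^0+\theta^1.
\end{equation}

\begin{lemma}\label{lem:rowprism}
The complex $\Pi(E)$ is a prism over $\R^E_{\ge0}$.
\end{lemma}
\begin{proof}
A chain of nonempty subsets of $E$ containing $\tau$ has at most $\min\{|E|,|E|-|\tau|+1\}$ members, which gives i. Let $Q$ be the poset $V^1$. The map $y\mapsto\sum_Ay_A\beta(A)$ is a bijection $C(\Delta(Q))\to\R^E_{\ge0}$ preserving the sum of the coordinates. The image of $y\neq0$ has as its support the largest member of $\supp y$. After applying the inverse of this map to $x|_{V^0}$, condition ii becomes Lemma~\ref{lem:split}.
\end{proof}

The second prism connects a cs polytope $P\subseteq\R^D$ with its polar. Let $V^0$ and $V^1$ be the vertex sets of $P$ and $P^\circ$, regarded as disjoint. Order each so that antipodal vertices are consecutive. No proper face contains two antipodal vertices, so $v\mapsto-v$ preserves the order on every proper face. Hence the pulling triangulations $K^0$ of $\partial P$ and $K^1$ of $\partial P^\circ$ are centrally symmetric. They have no new vertices. Define
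\[
\Pi(P)=\{\tau^0\uplus\tau^1:\ \tau^\eps\in K^\eps,\ \langle u,v\rangle=1\text{ for all }u\in\tau^0,\ v\in\tau^1\},
\]
and let $\sigma$ be the involution of $\Pi(P)$ induced by $v\mapsto-v$.

\begin{lemma}\label{lem:polarprism}
The complex $\Pi(P)$ is a prism over $(\R^D,\|\cdot\|_P)$, with a map $\theta$ satisfying $\theta\circ\sigma=-\theta$.
\end{lemma}
\begin{proof}
Each of $\tau^0$, $\tau^1$ is linearly independent, and $\tau^1$ lies in an affine subspace of dimension $D-|\tau^0|$. This gives i.

For $x\in C(\Pi(P))$ put $p^\eps=\sum_{v\in V^\eps}x_vv$. Then $\|p^0\|_P=x(V^0)$ and $\|p^1\|_{P^\circ}=x(V^1)$. Since $\langle u,v\rangle\le1$ on $V^0\times V^1$, the map $x\mapsto(p^0,p^1)$ is a bijection onto the set of pairs with
\begin{equation}\label{eq:tight}
\langle p^0,p^1\rangle=\|p^0\|_P\,\|p^1\|_{P^\circ}.
\end{equation}
Let $Q$ be the poset of nonempty proper faces of $P$. Write $b_G$ for the average of the vertices of a face $G$. The maps
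\[
\psi^0(y)=\sum_{G\in Q}y_Gb_G,\qquad\psi^1(y)=\sum_{G\in Q}y_Gb_{G^\diamond}
\]
are conical bijections $C(\Delta(Q))\to\R^D$, and $\|\psi^0(y)\|_P=\|\psi^1(y)\|_{P^\circ}=y(Q)$. Put $y^\eps=(\psi^\eps)^{-1}(p^\eps)$. We have $\langle b_G,b_{H^\diamond}\rangle\le1$, with equality exactly when $G\subseteq H$. So \eqref{eq:tight} says that every member of $\supp y^0$ is contained in every member of $\supp y^1$. By Lemma~\ref{lem:split}, the conical map $\theta(x)=\psi^0(y^0+y^1)$ satisfies ii. All maps used commute with the central symmetry.
\end{proof}

\subsection{Lifting a balanced triangulation}

\begin{definition}
A \emph{base} on a finite set $E$ is a complex $R$ with a proper $|E|$-coloring and two linear maps $\pi^0,\pi^1:\R^{V(R)}\to\R^E$ with nonnegative entries, such that $\pi^0+\pi^1$ restricts to a bijection $C(R)\to\R^E_{\ge0}$. For a vertex $r$ we put $E^\eps(r)=\supp\pi^\eps(\one_{\{r\}})$.
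\end{definition}

Let $R$ be a base on $E$. For $e\in E$, let $(\Pi_e,\theta_e)$ be a prism over a cone $C_e$ of dimension $D_e$, with vertex set $V_e^0\uplus V_e^1$. Choose linear orders on $V(R)$ and on each $V_e^\eps$. Form the polytope $M$ with
\[
U=V(R),\quad\mathcal J=E\times\{0,1\},\quad V_{(e,\eps)}=V_e^\eps,\quad c_{r,(e,\eps)}=\pi^\eps(\one_{\{r\}})_e.
\]
Write $x_e$ for the restriction of $x$ to $V(\Pi_e)$, and put
\[
X=\{(t,x)\in M:\ t\in|R|\text{ and }x_e\in C(\Pi_e)\text{ for all }e\}.
\]
These conditions are preserved when supports shrink, so $X$ is a union of faces of $M$. The \emph{lift} of $R$ by the prisms $\Pi_e$ is the restriction of $T(M)$ to $X$.

\begin{proposition}\label{prop:lift}
The lift $S$ has a proper coloring with $\sum_eD_e$ colors in which the color of a vertex depends only on its label. The map $(t,x)\mapsto(\theta_e(x_e))_{e\in E}$ induces a conical bijection $C(S)\to\prod_eC_e$.
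\end{proposition}
\begin{proof}
We use the $|E|$ colors of $R$ and new colors $(e,k)$ with $1\le k\le D_e-1$. A vertex with label $r$ receives the color of $r$. A vertex with label $((e,0),k)$ receives $(e,k)$, and one with label $((e,1),k)$ receives $(e,D_e-k)$. These colors are in range by Definition~\ref{def:prism}~i.

Adjacent vertices have distinct labels, and their midpoint lies in $X$. If their labels are $r$ and $r'$, then $\{r,r'\}$ is an edge of $R$, so the colors differ. If their labels are $((e,0),k)$ and $((e,1),k')$, then $\Pi_e$ has a face with $k+k'+2$ vertices. Hence $k+k'\le D_e-1$, and the colors differ again. In all other cases distinct labels give distinct colors.

Since $S$ triangulates $X$, a linear map identifies $C(S)$ with the cone
\[
\{(t,x):\ t\in C(R),\ x_e\in C(\Pi_e),\ x_e(V_e^\eps)=\pi^\eps(t)_e\text{ for all }e,\eps\}.
\]
Let $(z_e)\in\prod_eC_e$. A preimage must satisfy $(\pi^0+\pi^1)(t)=(\|z_e\|)_{e}$, and exactly one $t\in C(R)$ does. For this $t$, Definition~\ref{def:prism}~ii gives exactly one choice of each $x_e$.
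\end{proof}

\begin{corollary}\label{cor:base}
Let $E=E_1\uplus\dots\uplus E_m$ with $1\le|E_i|\le a$ for all $i$. There is a base $R$ on $E$ such that:
\begin{itemize}
\item[i.] if $r,r'$ are equal or adjacent vertices, then $E^0(r)\cap E^1(r')$ or $E^0(r')\cap E^1(r)$ is nonempty;
\item[ii.] for every vertex $r$ there is an $i$ with $E^1(r)\subseteq E_i$ and $|E^0(r)|\le i+a$;
\item[iii.] $f_0(R)\le(2a)^m(a+1)^a(1+m2^a)$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $R_0$ be the order complex of the nonempty subsets $J$ of $\{1,\dots,m\}$, colored by cardinality. Let $\pi^0$ send the vertex $J$ to $\one_J$, and let $\pi^1$ send it to $\one_{\{\max J\}}$. The sum of these two vectors has support $J$. Thus $\pi^0+\pi^1$ realizes $C(R_0)$ as a derived subdivision of the orthant, and $R_0$ is a base.

Let $R$ be the lift of $R_0$ by the prisms $\Pi(E_i)$. By Proposition~\ref{prop:lift} it is a base on $E$, with the linear maps induced by $(t,x)\mapsto(\theta^\eps(x_i))_i$ from \eqref{eq:theta}.

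A vertex $r$ of $R$ over $J$ is given by nonempty sets $\tau_i\subseteq E_i$ for $i\in J$, and by a nonempty chain $\gamma$ of nonempty subsets of $E_{\max J}$. At most one $\tau_i$ is not a singleton. The set $E^0(r)$ is the union of the $\tau_i$, and $E^1(r)$ is the largest member of $\gamma$. This gives ii with $i=\max J$. There are at most $2^m$ choices for $J$, at most $a^m(1+m2^a)$ for the sets $\tau_i$, and at most $(a+1)^a$ for $\gamma$. This gives iii.

Finally, let $r,r'$ be equal or adjacent vertices over $J,J'$. These sets are comparable, say $J'\subseteq J$. Then $i=\max J'$ belongs to $J$. The set $\tau_i$ of $r$ and the chain $\gamma'$ of $r'$ together form a face of $\Pi(E_i)$. Hence $\tau_i\subseteq E^0(r)\cap E^1(r')$.
\end{proof}

\subsection{From $R$ to a good sphere}

\begin{proposition}\label{prop:sphere}
Let $R$ be as in Corollary~\ref{cor:base}, and let $P_e$, $e\in E$, be cs polytopes of positive dimensions adding up to $d+1$. Order the vertices of each $P_e$ and $P_e^\circ$ so that antipodal vertices are consecutive. Then the lift $S$ of $R$ by the prisms $\Pi(P_e)$ is a good $d$-sphere.
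\end{proposition}
\begin{proof}
Let $\sigma$ act on $X$ by fixing $t$ and applying the involution of $\Pi(P_e)$ to each $x_e$. On a face $F$ of $M$ contained in $X$, the coordinates that are not identically zero include no antipodal pair. So $\sigma$ preserves their order, and $\sigma(T(F))=T(\sigma(F))$ by Proposition~\ref{prop:pulling}~iii. Thus $\sigma$ is a simplicial involution of $S$, and it preserves labels. Conditions i and iii of Definition~\ref{def:good} now follow from Proposition~\ref{prop:lift} and Lemma~\ref{lem:polarprism}.

For ii, suppose that a vertex $y$ lies in the stars of both $y'$ and $\sigma(y')$. Let $y$ lie over $r$. Both $y'$ and $\sigma(y')$ lie over the same vertex $r'$, which is equal or adjacent to $r$. By Corollary~\ref{cor:base}~i, there are $\eps\in\{0,1\}$ and $e\in E^\eps(r)\cap E^{1-\eps}(r')$. Hence the support of $y$ contains some $u\in V_e^\eps$, and the support of $y'$ contains some $v\in V_e^{1-\eps}$. Both $\{u,v\}$ and $\{u,-v\}$ are then faces of $\Pi(P_e)$. This gives $\langle u,v\rangle=1=\langle u,-v\rangle$, a contradiction.
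\end{proof}

\section{The counting step}\label{sec:count}

We now need cs polytopes with few vertices and few facets relative to their dimension. Hansen's construction \cite{Hansen} produces them from posets with few chains and few antichains. We include its short proof. The empty set counts both as a chain and as an antichain.

\begin{lemma}\label{lem:hansen}
Let $Q$ be a finite poset with $N_0$ chains and $N_1$ antichains. There is a cs polytope of dimension $|Q|+1$ with at most $2N_0$ vertices and at most $2N_1$ facets.
\end{lemma}
\begin{proof}
Let $L=\conv\{\one_\gamma:\gamma\text{ is a chain}\}$. We first note that
\[
L=\{y\in\R^Q_{\ge0}:y(A)\le1\text{ for every antichain }A\}.
\]
One inclusion is clear, and for the other it suffices to treat rational $y$. Choose a positive integer $k$ with $ky$ integral, and replace each $p\in Q$ by $ky_p$ incomparable copies. The resulting poset has no antichain of size greater than $k$. By Dilworth's theorem \cite{Dilworth} it splits into at most $k$ chains, so $y\in L$.

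Let $P\subseteq\R\times\R^Q$ be the convex hull of the points $\pm(1,\one_\gamma)$. It is cs and full-dimensional. We claim that it is defined by the inequalities
\[
|2x(A)-x_0|\le1\qquad\text{for all antichains }A.
\]
The points $\pm(1,\one_\gamma)$ satisfy them, since $|\gamma\cap A|\le1$. Conversely, suppose that $(x_0,x)$ satisfies them. Then $|x_0|\le1$, by the case $A=\emptyset$. Let $x^+$ and $x^-$ be the positive and negative parts of $x$. Subsets of antichains are antichains, so $x^\pm(A)\le(1\pm x_0)/2$ for all $A$. Hence $x^\pm=\frac{1\pm x_0}{2}y^\pm$ with $y^\pm\in L$, and
\[
(x_0,x)=\tfrac{1+x_0}{2}(1,y^+)-\tfrac{1-x_0}{2}(1,y^-)\in P.\qedhere
\]
\end{proof}

Order $\Z^3$ coordinatewise, and put $\ell(p)=p_1+p_2+p_3$. For an integer $h\ge1$ let
\[
Q_h=\{p\in\Z^3:\ 0\le\ell(p)<h,\ \ 0\le p_1<h^2,\ \ 0\le p_2-p_3<2h^2\}.
\]
Given $\ell(p)$ and $p_1$, there are $h^2$ values of $p_2-p_3$ of the right parity. So $|Q_h|=h^5$.

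\begin{lemma}\label{lem:chains}
The poset $Q_h$ has at most $1+h^6\exp(\lambda h)$ chains.
\end{lemma}
\begin{proof}
Put $q=\exp(-\lambda)=1-2^{-1/3}$. Then
\[
\sum_{u\in\Z_{\ge0}^3\setminus\{0\}}q^{\ell(u)}=(1-q)^{-3}-1=1.
\]
Let $n_k$ be the number of finite sequences of nonzero vectors in $\Z^3_{\ge0}$ whose values of $\ell$ add up to $k$. We have $n_0=1$ and $n_k=\sum_{u\ne0}n_{k-\ell(u)}$ for $k\ge1$, so $n_k\le q^{-k}$ by induction. A nonempty chain is determined by its least element and its sequence of consecutive differences, and this sequence has $k<h$.
\end{proof}

Antichains correspond to stepped surfaces, that is, to lozenge tilings. We bound their number by the standard determinantal method for nonintersecting paths, which goes back to Karlin and McGregor \cite{KM}.

\begin{lemma}\label{lem:antichains}
The poset $Q_h$ has at most $\exp((3\mu+o(1))h^4)$ antichains as $h\to\infty$.
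\end{lemma}
\begin{proof}
For an antichain $A$, let $I$ be the order ideal of $\Z^3$ generated by $A$ and all points with $\ell(p)<0$. Then $A$ is the set of maximal elements of $\{p\in I:\ell(p)\ge0\}$. For integers $i$ and $s$ put
\[
Y_i(s)=\max\{y\in\Z:(i,y,y-s)\in I\}-i.
\]
These numbers determine $I$, and hence $A$. Since $I$ is an order ideal,
\begin{equation}\label{eq:paths}
Y_i(s+1)-Y_i(s)\in\{0,1\},\qquad Y_{i+1}(s)<Y_i(s).
\end{equation}
Since $\{\ell<0\}\subseteq I\subseteq\{\ell<h\}$,
\begin{equation}\label{eq:window}
-1\le Y_i(s)-\frac{s-3i}{2}<\frac h2.
\end{equation}
A point of $I$ with $\ell\ge0$ is at $\ell_1$-distance less than $h$ from a point of $A$ above it. So $Y_i(s)$ is independent of $A$ unless
\[
-h<i<h^2\qquad\text{and}\qquad-h<s<2h^2+h.
\]

There are $k=h^2+h-1$ such indices $i$, and $k$ is odd. Put $N=\lceil3h^2/2\rceil+2h$. By \eqref{eq:paths} and \eqref{eq:window}, at each time $s$ the $k$ numbers $Y_i(s)$ are distinct modulo $N$. Call a bijection between two $k$-subsets of $\Z/N$ a \emph{move} if it adds $0$ or $1$ to each element. As $s$ runs from $-h$ to $2h^2+h$, we obtain a sequence of $2h^2+2h$ moves. Its first and last subsets do not depend on $A$, and the sequence determines $A$.

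Let $B$ be the matrix indexed by $\Z/N$ with $B_{uv}=1$ if $v-u\in\{0,1\}$, and $B_{uv}=0$ otherwise. The entries of $\bigwedge^kB$ are the $k\times k$ minors of $B$, so they count moves with signs. A move preserves the cyclic order. Its sign is therefore that of a power of a $k$-cycle, which is $+1$ because $k$ is odd. Hence the number of antichains is at most an entry of $(\bigwedge^kB)^{2h^2+2h}$.

The matrix $B$ is normal, with eigenvalues $1+\zeta$ for $\zeta^N=1$. So the operator norm of its exterior power satisfies
\[
\Big\|{\textstyle\bigwedge^k}B\Big\|\le\prod_{\zeta^N=1}\max\{1,|1+\zeta|\}=\exp\big((\mu+o(1))N\big),
\]
by convergence of Riemann sums. Finally, $N(2h^2+2h)=(3+o(1))h^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be large, and put $h=\lceil\log^2d\rceil$ and $D=h^5+1$. Let $P$ be the $D$-dimensional polytope obtained from $Q_h$ by Lemma~\ref{lem:hansen}. By Lemmas~\ref{lem:chains} and~\ref{lem:antichains}, it has at most $\exp(b_0)$ vertices and at most $\exp(b_1)$ facets, where
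\[
b_0=(\lambda+o(1))h,\qquad b_1=(3\mu+o(1))h^4.
\]

Let $E$ be a set with $n=\lceil(d+1)/D\rceil$ elements. Put $P_e=P$ for all but one $e\in E$. For the remaining element take a cube, of the dimension between $1$ and $D$ that makes $\sum_e\dim P_e=d+1$. Every $P_e$ has at most $2^D$ vertices and at most $2^D$ facets. Set
\[
m=\big\lceil\sqrt{2nb_1/b_0}\,\big\rceil,\qquad a=\lceil mb_0/b_1\rceil.
\]
Since $b_0b_1/D\to3\lambda\mu$, we have
\begin{equation}\label{eq:sizes}
mb_0=(c+o(1))\sqrt d,\qquad m=O(\sqrt d/\log^2d),\qquad a=o(m).
\end{equation}
Moreover $\sum_{i=1}^m(m+1-i)b_0/b_1\ge m^2b_0/(2b_1)\ge n$. So we can divide $E$ into at most $m$ nonempty rows $E_1,E_2,\dots$ with
\[
|E_i|\le\lceil(m+1-i)b_0/b_1\rceil\le a.
\]
Let $R$ be the base given by Corollary~\ref{cor:base}, and let $S_d$ be the good $d$-sphere given by Proposition~\ref{prop:sphere}. By Corollary~\ref{cor:base}~iii and \eqref{eq:sizes},
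\[
\log f_0(R)=O(m\log m)=o(\sqrt d).
\]

Fix a vertex $r$ of $R$, and choose $i$ as in Corollary~\ref{cor:base}~ii. A vertex of $S_d$ over $r$ is determined by a nonempty face of $\Pi(P_e)$ inside $V_e^\eps$ for each pair $(e,\eps)$ with $e\in E^\eps(r)$. At most one of these faces is not a singleton. There are at most $2n$ choices for the position of the exceptional face. There are at most $2^{D^2}$ choices for that face, since it has at most $D$ elements. So the number of vertices over $r$ is at most
\[
(1+2n2^{D^2})\cdot4^D\cdot\exp\big((i+a)b_0+|E_i|\,b_1\big),
\]
where the factor $4^D$ accounts for the cube. The first two factors are $\exp(O(\log^{20}d))$. By the choice of the rows and \eqref{eq:sizes},
\[
(i+a)b_0+|E_i|\,b_1\le(m+1+a)b_0+b_1=(c+o(1))\sqrt d.
\]
Summing over $r$ gives $f_0(S_d)\le\exp((c+o(1))\sqrt d)$. The remaining assertions follow from Definition~\ref{def:good} and Lemma~\ref{lem:quotient}.
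\end{proof}

\section{Open problems}

Let $\nu(d)$ and $\nu_{\mathrm{bal}}(d)$ be the least numbers of vertices in a triangulation and in a balanced triangulation of $\R P^d$. Theorems~\ref{thm:known} and~\ref{thm:main} give
\[
\frac12-o(1)\le\frac{\log\nu(d)}{\sqrt d}\le\frac{\log\nu_{\mathrm{bal}}(d)}{\sqrt d}\le c+o(1).
\]
We were not able to close this gap, and we have no reason to think that $c$ is optimal.

\begin{question}
Do the two ratios converge? If so, are their limits equal?
\end{question}

Our constant has the form $c=\sqrt{2\kappa}$. Here $\kappa=3\lambda\mu=1.5298\ldots$ is our asymptotic upper bound for $(\log v)(\log f)/D$, where the polytope $P$ has dimension $D$, $v$ vertices and $f$ facets. This ratio is bounded away from zero for all cs polytopes, by the inequality of Figiel, Lindenstrauss and Milman \cite{FLM}.

\begin{problem}
Determine the lower limit of $(\log v)(\log f)/D$ over cs polytopes as $D\to\infty$.
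\end{problem}

\begin{thebibliography}{FHMNV26}

\bibitem[AAK22]{AAK}
K.~Adiprasito, S.~Avvakumov and R.~Karasev, \emph{A subexponential size triangulation of $\R P^n$}, Combinatorica \textbf{42} (2022), 1--8.

\bibitem[AM91]{AM}
P.~Arnoux and A.~Marin, \emph{The K\"uhnel triangulation of the complex projective plane from the view point of complex crystallography, II}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{45} (1991), 167--244.

\bibitem[ABJ22]{ABJ}
C.~A. Athanasiadis, J.-M. Brunink and M.~Juhnke-Kubitzke, \emph{Combinatorics of antiprism triangulations}, Discrete Comput. Geom. \textbf{68} (2022).

\bibitem[Cha26]{Chang}
X.~Chang, \emph{The minimum number of vertices of a triangulation of $\R P^5$}, arXiv:2610.25171.

\bibitem[Dil50]{Dilworth}
R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. \textbf{51} (1950), 161--166.

\bibitem[FLM77]{FLM}
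T.~Figiel, J.~Lindenstrauss and V.~D. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. \textbf{139} (1977), 53--94.

\bibitem[FPP22]{FPP}
P.~Frankl, J.~Pach and D.~P\'alv\"olgyi, \emph{Exchange properties of finite set-systems}, SIAM J. Discrete Math. \textbf{36} (2022).

\bibitem[FHMNV26]{FHMNV}
F.~Frick, K.~Hosseini, E.~Myzelev, A.~Narnapatti and A.~Vasileuski, \emph{A topological Figiel--Lindenstrauss--Milman theorem and its applications}, arXiv:2609.10402.

\bibitem[GSY26]{GSY}
D.~Guyer, S.~Steinerberger and Y.~Yang, \emph{An efficient triangulation of $\R P^5$}, arXiv:2603.07808.

\bibitem[Han77]{Hansen}
A.~B. Hansen, \emph{On a certain class of polytopes associated with independence systems}, Math. Scand. \textbf{41} (1977), 225--241.

\bibitem[KM59]{KM}
S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

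\bibitem[Kas63]{Kasteleyn}
P.~W. Kasteleyn, \emph{Dimer statistics and phase transitions}, J. Math. Phys. \textbf{4} (1963), 287--293.

\bibitem[K\"uh87]{Kuhnel}
W.~K\"uhnel, \emph{Minimal triangulations of Kummer varieties}, Abh. Math. Sem. Univ. Hamburg \textbf{57} (1987), 7--20.

\bibitem[RS72]{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Sca73]{Scarf}
H.~Scarf, \emph{The computation of economic equilibria}, Yale University Press, 1973.

\bibitem[VZ19]{VZ}
L.~Venturello and H.~Zheng, \emph{A new family of triangulations of $\R P^d$}, arXiv:1910.07433.

\bibitem[Wal70]{Walkup}
D.~W. Walkup, \emph{The lower bound conjecture for 3- and 4-manifolds}, Acta Math. \textbf{125} (1970), 75--107.

\end{thebibliography}
\end{document}
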